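\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dA}{\,\mathrm dA}

\title{Random cross ratios and the circumcircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Marshall and Martin for the density
of the cross ratio of four independent uniform points on the Riemann sphere.
Writing the points as Gaussians with random variances gives the density as a
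positive integral, at the cost of computing two variances. We then read this
integral on the triangle with vertices $0,1,z$, where its denominator is the
power of a point with respect to the circumcircle. One quadratic identity and
Green's theorem produce all four terms of the closed formula. Projecting the
same Gaussians onto a line also gives a short proof that two random geodesics
in $\mathbb H^3$ are at mean distance $4/3$.
\end{abstract}

\section{The probability model}
Write $\mathrm dA$ for Euclidean area in $\C$. Under stereographic projection
a uniform point of the sphere has the law
\[
 \mathrm d\mu(w)=\frac{\mathrm dA(w)}{\pi(1+|w|^2)^2}.
\]
We seek the density $\rho$, relative to $\mathrm dA$, of
\[
 Z=\frac{(Z_1-Z_3)(Z_2-Z_4)}{(Z_1-Z_2)(Z_3-Z_4)},
\]
where the $Z_j$ are independent samples from $\mu$. Rotations of the sphere
change neither $\mu$ nor the cross ratio. As in \cite{MM}, we may therefore
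condition on $Z_1$, rotate it to $\infty$, and take
\begin{equation}\label{eq:three}
 Z=\frac{A-C}{B-C}
\end{equation}
for three independent samples $A,B,C$ from $\mu$.

\medskip
The problem for four points on a circle was solved in \cite{Martin}, and the
problem on the sphere by Marshall and Martin \cite{MM}. Their three theorems
are an integral formula for $\rho$, its evaluation in closed form, and the
mean distance between two random geodesics
\cite[Theorems 2.1, 3.2 and 5.5]{MM}. These are
Theorems~\ref{thm:simplex}, \ref{thm:closed} and \ref{thm:distance} below.
The statements are theirs; our contribution is to the proofs, which assume
nothing from \cite{MM}.

In \cite{MM} the closed formula is reached by introducing Feynman parameters
in an integral over $\C^2$, reducing to a one-dimensional kernel, evaluating a
master integral along two auxiliary paths, and applying a second-order
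differential operator to the result. A parallel computation is familiar in
conformal field theory. Up to a constant, $\rho$ is the function
$\overline D_{2222}$ of \cite[\S5]{DO}, and such functions are evaluated by
repeatedly differentiating the one-loop box integral; see \cite{Zhou}.

\medskip
Section~\ref{sec:gauss} replaces the integral over $\C^2$ by the independence
of two Gaussian variables. Section~\ref{sec:green} needs no kernel, auxiliary
paths or differential operator: the coefficients in the closed formula appear
as a constant, an area and two fluxes. Section~\ref{sec:distance} finds the
mean distance without computing a logarithmic potential.

\section{A Gaussian construction of the density}\label{sec:gauss}
A standard complex Gaussian $G$ has density $e^{-|w|^2}/\pi$. If $E$ is an
independent exponential variable of mean one, then $G/\sqrt E$ has density
$\pi^{-1}\int_0^\infty te^{-t(1+|w|^2)}\dd t$, so its law is $\mu$. This is the
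usual construction of a Student distribution. The quotient $G/G'$ of two
independent standard complex Gaussians also has law $\mu$, because $|G'|^2$ is
exponential of mean one and the argument of $G$ is uniform.

Accordingly, let $A,B,C$ be $G_j/\sqrt{E_j}$, $j=1,2,3$, with all six variables
independent. The proportions
\[
 (\alpha,\beta,\gamma)=\frac{(E_1,E_2,E_3)}{E_1+E_2+E_3}
\]
are uniform on the simplex $\Delta$ of positive triples with sum one. Put
$m=\beta/(1-\alpha)=E_2/(E_2+E_3)$. Since
$\mathrm d\alpha\dd\beta=(1-\alpha)\dd\alpha\dd m$, the pair $(\alpha,m)$ has
density $2(1-\alpha)$ on the unit square. We also write
\[
 N=\alpha|z-m|^2+m(1-m).
\]

\begin{theorem}[Integral formula]\label{thm:simplex}
The variable $Z$ has a probability density, given for $z\ne0,1$ by
\begin{equation}\label{eq:square}
 \boxed{\displaystyle
 \rho(z)=\frac2\pi\int_0^1\!\!\int_0^1
 \frac{\alpha(1-\alpha)\,m(1-m)}{N^2}\dd\alpha\dd m,}
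\end{equation}
or equivalently by
\begin{equation}\label{eq:simplex}
 \rho(z)=\frac2\pi\int_\Delta
 \frac{\alpha\beta\gamma\dd\alpha\dd\beta}
 {(\alpha\beta|1-z|^2+\alpha\gamma|z|^2+\beta\gamma)^2}.
\end{equation}
This function is positive and real analytic on $\C\setminus\{0,1\}$.
\end{theorem}
\begin{proof}
Condition on $E_1,E_2,E_3$. The weighted mean $P=mB+(1-m)C$ is independent of
$B-C$, since their covariance is $m/E_2-(1-m)/E_3=0$. Thus $A-P$ and $B-C$ are
independent rotation-invariant Gaussians, and the ratio of their variances is
\[
 s^2=\frac{1/E_1+1/(E_2+E_3)}{1/E_2+1/E_3}=\frac{m(1-m)}{\alpha}.
\]
In other words, with $\sigma^2=1/E_2+1/E_3$,
\begin{equation}\label{eq:gauss}
 B-C=\sigma G',\qquad A-C=\sigma(mG'+sG),
\end{equation}
where $G,G'$ are independent standard complex Gaussians, independent of the
$E_j$. So $Z=m+sG/G'$ has conditional density
\[
 \frac{s^2}{\pi(|z-m|^2+s^2)^2}=\frac{\alpha\,m(1-m)}{\pi N^2},
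\]
and averaging over $(\alpha,m)$ gives \eqref{eq:square}. This is the same as
\eqref{eq:simplex}, because
$\alpha\beta|1-z|^2+\alpha\gamma|z|^2+\beta\gamma=(1-\alpha)N$.

Positivity is clear. Since
$\alpha\beta\gamma\le(\alpha\beta+\alpha\gamma+\beta\gamma)^2$, the integrand in
\eqref{eq:simplex} is at most $\delta^{-2}$ in modulus when $|z|^2$ and
$|1-z|^2$ are replaced by complex parameters with real parts exceeding
$\delta\in(0,1)$. The integral is therefore holomorphic in those parameters,
which gives analyticity.
\end{proof}

The mixture $Z=m+sG/G'$ appears in \cite[(6.1)]{MM}, where it is deduced from
\eqref{eq:simplex}. Separating a weighted mean from a difference is the
standard way to find the shape of a Gaussian triangle; compare \cite{Kendall}.

\section{Evaluation by Green's theorem}\label{sec:green}
The closed formula involves the Bloch--Wigner dilogarithm
\[
 D(z)=\Im\Li_2(z)+\arg(1-z)\log|z|,
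\]
where $\Li_2(z)=-\int_0^z\log(1-t)\dd t/t$ and branches are principal.

Fix $z=x+iy$ with $y>0$, and let $T$ be the triangle with vertices $0,1,z$.
Its circumcentre is $\frac12+ic$, where
\begin{equation}\label{eq:c}
 c=\frac{x^2-x+y^2}{2y}.
\end{equation}
The function
\[
 h(\xi+i\eta)=\xi(1-\xi)+\eta(2c-\eta)
\]
vanishes at the three vertices; it is minus the power of $\xi+i\eta$ with
respect to the circumcircle. Along any line $p+t(q-p)$ it is a quadratic in
$t$ with leading coefficient $-|q-p|^2$, so it is determined by its values at
$p$ and $q$. On a side of $T$ of length $\ell$ this gives $h=\ell^2t(1-t)$. At
the point $m+\alpha(z-m)$ it gives $h=(1-\alpha)N$. The map
$(\alpha,m)\mapsto m+\alpha(z-m)$ takes the open unit square bijectively to
the interior of $T$, with Jacobian of modulus $y(1-\alpha)$. Hence
\begin{equation}\label{eq:change}
 \frac{\mathrm dA}{h}=\frac{y\dd\alpha\dd m}{N},\qquad \eta=\alpha y.
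\end{equation}

\subsection{The volume integral}
The following lemma is Lobachevsky's formula for the volume of an ideal
tetrahedron \cite{Milnor}, since $\sqrt h$ is the height of the hemisphere
over the circumcircle. It is equivalent to \cite[Lemma 3.1]{MM} and to the
classical one-loop formula \cite[(1.2)]{DD}. We include a proof.

\begin{lemma}\label{lem:volume}
$\displaystyle\int_T\frac{\mathrm dA}{h}=2D(z)$.
\end{lemma}
\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be the angles of $T$ at $0,1,z$, and let
$\phi$ be the angle that $[0,m]$ subtends at $z$. Then
$\mathrm d\phi=y\dd m/|z-m|^2$. Integrating \eqref{eq:change} in $\alpha$ gives
$\log\bigl(1+|z-m|^2/(m(1-m))\bigr)\dd\phi$. By the sine rule,
\[
 1+\frac{|z-m|^2}{m(1-m)}
 =1+\frac{\sin\theta_1\sin\theta_2}{\sin\phi\,\sin(\theta_3-\phi)}
 =\frac{\sin(\theta_1+\phi)\sin(\theta_2+\phi)}
       {\sin\phi\,\sin(\theta_3-\phi)}.
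\]
Put $\Lambda(\theta)=-\int_0^\theta\log(2\sin u)\dd u$, so that
$\Lambda(\pi-\theta)=-\Lambda(\theta)$. Double each of the four sines and
integrate the logarithm over $0<\phi<\theta_3$. Each factor of the numerator
contributes $\Lambda(\theta_1)+\Lambda(\theta_2)$, and each factor of the
denominator contributes $\Lambda(\theta_3)$.

The result is $2\sum\Lambda(\theta_j)$, and $\sum\Lambda(\theta_j)=D(z)$ is
Kummer's formula \cite{Zagier}. (Both sides of that formula tend to zero as
$z\to\frac12$, and both have differential
$-\log|1-z|\dd\theta_1-\log|z|\dd\theta_2$.)
\end{proof}

\subsection{The closed formula}
\begin{theorem}[Closed formula]\label{thm:closed}
Let $z=x+iy$ with $y\ne0$, and define $c$ by \eqref{eq:c}. Then
\begin{equation}\label{eq:closed}
 \boxed{\begin{aligned}
 \pi y^3\rho(z)={}&(12c^2-4cy+1)D(z)-y\\
 &+(y-6cx)\log|z|+\bigl(y-6c(1-x)\bigr)\log|1-z|.
 \end{aligned}}
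\end{equation}
\end{theorem}
\begin{proof}
Conjugating $z$ changes the sign of both sides, so assume $y>0$. We have
$\partial_\alpha(\alpha/N)=m(1-m)/N^2$, and $\alpha(1-\alpha)$ vanishes at both
endpoints. Integrating \eqref{eq:square} by parts in $\alpha$ and using
\eqref{eq:change}, we get
\[
 \pi y^3\rho(z)
 =2y^3\int_0^1\!\!\int_0^1\frac{\alpha(2\alpha-1)}{N}\dd\alpha\dd m
 =\int_T\frac{4\eta^2-2y\eta}{h}\dA.
\]
The vector field $V=(\xi-\frac12,\;y-3c-\eta)$ has divergence zero, and
$\nabla h=(1-2\xi,\;2c-2\eta)$. Multiplying out shows that
\begin{equation}\label{eq:identity}
 4\eta^2-2y\eta=\bigl(6c^2-2cy+\tfrac12\bigr)-2h+V\cdot\nabla h.
\end{equation}
Divide by $h$ and integrate over $T$, which has area $y/2$. By
Lemma~\ref{lem:volume}, the first two terms on the right give the first line
of \eqref{eq:closed}. For the third, Green's theorem gives
\[
 \int_T\frac{V\cdot\nabla h}{h}\dA=\int_{\partial T}(V\cdot n)\log h\,|\mathrm dw|,
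\]
with $n$ the outward unit normal. (Apply the theorem to
$V\log(h+\varepsilon)$ and let $\varepsilon\downarrow0$; dominated convergence
applies since $1/h$ is integrable on $T$ and $\log h$ on $\partial T$.)

On a side of length $\ell$, the function $V\cdot n$ is affine and
$h=\ell^2t(1-t)$ is symmetric about the midpoint. The side therefore
contributes $F(2\log\ell-2)$, where $F=\ell\,V(\text{midpoint})\cdot n$ is the
flux of $V$ through it. The three fluxes sum to zero, so the constants $-2$
cancel, and the side $[0,1]$ has $\log\ell=0$. For the sides $[0,z]$ and
$[1,z]$ the fluxes are
\[
 \Bigl(\frac{x-1}2,\frac y2-3c\Bigr)\cdot(-y,x)=\frac y2-3cx,\qquad
 \Bigl(\frac x2,\frac y2-3c\Bigr)\cdot(y,1-x)=\frac y2-3c(1-x).
\]
These give the second line of \eqref{eq:closed}.
\end{proof}

Substituting \eqref{eq:c} in \eqref{eq:closed} gives the formula in the
coordinates of \cite[Theorem 3.2]{MM}:
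\begin{align*}
 \rho(z)={}&\frac{3x^2(1-x)^2+(2x-1)^2y^2+y^4}{\pi y^5}D(z)-\frac1{\pi y^2}\\
 &+\frac{3x^2(1-x)+(1-3x)y^2}{2\pi y^4}\log|z|^2
  +\frac{3x(1-x)^2+(3x-2)y^2}{2\pi y^4}\log|1-z|^2.
\end{align*}
The field $V$ is easy to find: a multiple of $h$ makes the quadratic part of
the numerator traceless, and the remainder is, up to a constant, the derivative
of $h$ along an affine field of divergence zero. Trading a numerator for a
scalar integral and boundary terms is in the spirit of Passarino--Veltman
reduction \cite{PV}.

\section{The mean distance between geodesics}\label{sec:distance}
In $\mathbb H^3$, with curvature $-1$, join $Z_1$ to $Z_4$ and $Z_2$ to $Z_3$ by
geodesics. Put $\lambda=(1+\sqrt z)/(1-\sqrt z)$ with $\Re\sqrt z\ge0$. The
quadruple $(1,-\lambda,\lambda,-1)$ has cross ratio $z$, and its two geodesics
meet the vertical axis at right angles, at heights $1$ and $|\lambda|\ge1$. So
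the distance between the random geodesics is $H(Z)$, where
\[
 H(z)=\log\left|\frac{1+\sqrt z}{1-\sqrt z}\right|.
\]
This function vanishes on the negative real axis and satisfies
$H(1/z)=H(\overline z)=H(z)$. As in \cite{MM}, we exploit the fact that it is
harmonic off the real axis. We do so by projecting the triangle $ABC$ onto a
line and setting
\[
 X=\frac{\Re(A-C)}{\Re(B-C)}.
\]

\begin{lemma}[The projected triangle]\label{lem:uniform}
On the interval $(0,1)$, the variable $X$ has constant density $1/3$.
\end{lemma}
\begin{proof}
By \eqref{eq:gauss}, $X=m+v\sqrt{m(1-m)}$, where
$v=\alpha^{-1/2}\Re G/\Re G'$ is symmetric and independent of the uniform
variable $m$. Fix $0<t<1$. The function
\[
 f(m)=\frac{t-m}{\sqrt{m(1-m)}}=t\sqrt{\frac{1-m}m}-(1-t)\sqrt{\frac m{1-m}}
\]
decreases from $+\infty$ to $-\infty$, so $\Prob(X\le t\mid v)=f^{-1}(v)$. The
numbers $f^{-1}(\pm v)$ are the two roots of the quadratic equation
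$(t-m)^2=v^2m(1-m)$, and their sum is $(2t+v^2)/(1+v^2)$. By the symmetry of
$v$,
\[
 \Prob(X\le t)=\E\,\frac{2t+v^2}{2(1+v^2)},
\]
which is affine in $t$. Finally, $0<X<1$ exactly when $\Re A$ lies between
$\Re B$ and $\Re C$, and this has probability $1/3$ by exchangeability.
\end{proof}

\begin{theorem}[Mean distance]\label{thm:distance}
The expected distance between the two geodesics is
\[
 \boxed{\displaystyle
 \E H(Z)=4\int_{|z|<1,\ \Im z>0}H(z)\rho(z)\dA(z)=\frac43.}
\]
\end{theorem}
\begin{proof}
The first equality holds because $H$ and the law of $Z$ are both invariant
under conjugation and inversion.

Rotating $A,B,C$ about the origin preserves their joint law and fixes $Z$, so
$\omega=\arg(B-C)$ is uniform and independent of $Z$. Since
$X=\Re Z-\Im Z\tan\omega$, the conditional density of $X$ given $Z$ is the
half-plane Poisson kernel at $Z$. In each half-plane $H$ is the Poisson
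integral of its boundary values. Indeed, this holds for the bounded harmonic
functions $H(z\pm i\varepsilon)$, and the estimate
$0\le H(z)\le\log(2+4/|1-\Re z|)$ lets us pass to the limit. Hence
$\E H(Z)=\E H(X)$.

Exchanging $A$ and $B$ replaces $X$ by $1/X$, so the intervals $(0,1)$ and
$(1,\infty)$ contribute equally, while the negative axis contributes nothing.
For $0<t<1$ we have $H(t)>r$ exactly when $t>\tanh^2(r/2)$. By
Lemma~\ref{lem:uniform},
\[
 \E H(Z)=\frac23\int_0^1H(t)\dd t
 =\frac23\int_0^\infty\bigl(1-\tanh^2(r/2)\bigr)\dd r=\frac43.\qedhere
\]
\end{proof}

\end{document}
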